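\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the Number of Commutators in\\ Lie Group Integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The least number of commutators in a Runge--Kutta--Munthe-Kaas
  method of a given order is determined for every order. It is shown
  that a method of order $2q-1$, explicit or implicit and with any
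  number of stages, contains at least $q(q-1)/2$ commutators. An
  implicit method of order $2q$ with $q$ stages and exactly $q(q-1)/2$
  commutators is constructed for every $q$. These methods minimize the
  number of stages and the number of commutators at the same time. For
  explicit methods of order $p$ the least number of commutators is
  shown to be $\Theta(p^2)$. Linear equations are not subject to this
  barrier: The Magnus series and the Baker--Campbell--Hausdorff series
  can be summed to order $p$ with $O(p^{3/2}\log p)$ commutators.
\end{abstract}

% ===========================================================================
\section{Introduction}
\label{sect:intro}
% ===========================================================================

Butcher's theory of rooted trees~\cite{butcher63,butcher72} turned the
order of a Runge--Kutta method into an algebraic notion, and so made
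it possible to ask what a given order must cost. For implicit methods
the answer came in 1964: a method with $s$ stages has order at most
$2s$, and the Gauss methods reach this bound~\cite{butcher64}. For
explicit methods the question led to the Butcher
barriers~\cite{butcher65,butcher85}; see Stepanov~\cite{stepanov25}
for a recent account.

Integrators which advance the solution by the action of a Lie group
were introduced by Crouch and Grossman~\cite{crouch93} and by
Munthe-Kaas~\cite{mk95,mk98,mk99}, and are surveyed in~\cite{imnz00}.
Their order theory was given its Hopf algebraic form by Munthe-Kaas
and Wright~\cite{mkw08}. In the Runge--Kutta--Munthe-Kaas (RKMK)
methods, every stage is a single exponential of an element computed in
the Lie algebra.The price for this is a cost with no classical counterpart: beyond
order two, commutators of the stage derivatives have to be formed.
Much work has gone into keeping their number down. Munthe-Kaas and
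Owren~\cite{mko99} used graded free Lie algebras for this purpose, and
Casas and Owren~\cite{casas03} optimized RKMK methods up to order
seven. Zanna~\cite{zanna99} developed collocation methods based on the
Magnus expansion. For linear equations, Blanes, Casas and
Ros~\cite{blanes02} reduced the Magnus methods of Iserles and
N{\o}rsett~\cite{iserles99} to one, three and six commutators at
orders four, six and eight, and Blanes and Casas~\cite{blanes04}
optimized low order truncations of the Baker--Campbell--Hausdorff
(BCH) series. The commutator-free methods of Celledoni, Marthinsen and
Owren~\cite{celledoni03} remove the commutators by using several
exponentials in a stage. All these optimizations treat one order at a
time. We are not aware of a superlinear lower bound for the number of
commutators, nor of a family of methods known to be optimal at all
orders.

The purpose of this paper is to settle this question for RKMK methods.
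We will prove that the least number of commutators in a method of
order $p$ is exactly
\begin{equation*}
  \binom{\lceil p/2\rceil}{2}.
\end{equation*}
The paper is organized as follows: Section~\ref{sect:methods} fixes
the class of methods, which allows any number of stages and any
nesting of the commutators. In Section~\ref{sect:barrier} we prove the
lower bound. It is already forced by polynomial equations on one Lie
group of dimension three, and rests on the positivity of a Hankel form
in the Bernoulli numbers. In Section~\ref{sect:gauss} we construct
implicit methods which attain the bound and have as few stages as the
Gauss methods. They use a quarter of the commutators of the usual RKMK
version of the Gauss methods. Finally, Section~\ref{sect:explicit}
shows that $O(p^2)$ commutators suffice also for explicit methods, and
that the Magnus and BCH series can be summed with far fewer.

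% ===========================================================================
\section{Lie group integrators with commutators}
\label{sect:methods}
% ===========================================================================

\subsection{The equation in the Lie algebra}

Let $G$ be a finite dimensional Lie group with Lie algebra $\g$,
acting from the left on a manifold $\M$. For $V\in\g$ we write
$V\cdot y=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\exp(tV)\cdot y$. We
consider the equation
\begin{equation}
  \label{eq:ode}
  y'=f(y)\cdot y,\qquad y(0)=y_0,
\end{equation}
where $f\colon\M\to\g$ is smooth, and we put
$F(U)=f(\exp(U)\cdot y_0)$. Let
\begin{equation*}
  \varphi(x)=\frac{e^x-1}{x},\qquad
  \frac{1}{\varphi(x)}=\sum_{m\geq0}e_mx^m,
\end{equation*}
so that $m!\,e_m$ is the $m$th Bernoulli number. Any curve $\Omega$ in
$\g$ satisfies
$(\exp\Omega)'\exp(-\Omega)=\varphi(\ad_\Omega)\Omega'$. Hence for
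small $t$ the solution of~\eqref{eq:ode} is
$y(t)=\exp(\Omega(t))\cdot y_0$, where
\begin{equation}
  \label{eq:dexpinv}
  \Omega'=\varphi(\ad_\Omega)^{-1}F(\Omega)
  =\sum_{m\geq0}e_m\ad_\Omega^mF(\Omega),\qquad \Omega(0)=0,
\end{equation}
see~\cite{mk99,imnz00}.

\subsection{A class of methods}

A lower bound is only of interest if the class of methods is wide
enough to contain every possible optimization. We therefore let linear
combinations be free and put no restriction on how they are formed.

\begin{definition}
  \label{def:rkmk}
  An \emph{RKMK method with $s$ stages and $C$ commutators} is given
  by real linear forms $U_1,\ldots,U_{s+1}$, $S_1,\ldots,S_C$,
  $T_1,\ldots,T_C$ in $s+C$ variables. A step of size $h$ determines
  $K=(K_1,\ldots,K_s)\in\g^s$ and $W=(W_1,\ldots,W_C)\in\g^C$ from
  \begin{equation}
    \label{eq:scheme}
    \begin{aligned}
      K_i&=hF\big(U_i(K,W)\big), & i&=1,\ldots,s,\\
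      W_r&=\big[S_r(K,W),\,T_r(K,W)\big], & r&=1,\ldots,C,
    \end{aligned}
  \end{equation}
  and returns $y_1=\exp(U_{s+1}(K,W))\cdot y_0$. The method is
  \emph{explicit} if the unknowns can be ordered so that each depends
  only on earlier ones. It has \emph{order} $p$ if
  $y_1=y(h)+O(h^{p+1})$, in local coordinates, for all $G$, $\M$, $f$
  and $y_0$.
\end{definition}

At $h=0$, $K=0$, $W=0$, the right hand side of~\eqref{eq:scheme} and
its derivative with respect to $(K,W)$ vanish. So for small $h$ there
is a unique small solution, and it is smooth in $h$. For an explicit
method $C$ is the number of commutators computed in a step. For an
implicit method it is the number computed in one evaluation of the
right hand side of~\eqref{eq:scheme}, just as $s$ is the number of
values of $f$.

Definition~\ref{def:rkmk} includes the methods
of~\cite{mk95,mk98,mk99}, their optimized versions
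in~\cite{mko99,casas03}, and Magnus collocation~\cite{zanna99}. The
standard construction~\cite{mk99} applies a Runge--Kutta method of
order $p$ to~\eqref{eq:dexpinv}, with the series cut off after
$m=p-2$. Starting from the Gauss method of order $2q$, this gives $q$
stages and $2q(q-1)$ commutators.

In the language of~\cite{mkw08}, order $p$ means that the character of
the method agrees with that of the exact flow on all ordered forests
with at most $p$ nodes. There are exponentially many such conditions,
and we will never list them.

% ===========================================================================
\section{A barrier for the number of commutators}
\label{sect:barrier}
% ===========================================================================

\subsection{Order conditions on a group of dimension three}

For integers $b\geq0$ we define
\begin{equation*}
  I_b(x)=\int_0^1e^{(1-\sigma)x}\sigma^b\dd\sigma,\qquad
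  \psi_b(x)=\frac{I_b(x)}{\varphi(x)}=\sum_{m\geq0}\psi_{b,m}x^m .
\end{equation*}
Integration by parts gives $bI_{b-1}(x)-xI_b(x)=1$ for $b\geq1$.
Dividing by $\varphi(x)$ and comparing coefficients, we find
\begin{equation}
  \label{eq:psi}
  b\,\psi_{b-1,m+1}-\psi_{b,m}=e_{m+1},\qquad b\geq1,\ m\geq0 .
\end{equation}

\begin{lemma}
  \label{lem:conditions}
  Suppose that an RKMK method with $C$ commutators has order
  $p\geq1$. Then there exist a $C\times C$ matrix $Q$, column vectors
  $v_0,v_1,\ldots$ and row vectors $r_*,r_0,r_1,\ldots$ such that, for
  all integers $a,b\geq0$ and $m\geq1$,
  \begin{alignat}{2}
    \label{eq:cond1}
    r_*Q^{m-1}v_b&=\psi_{b,m},&\qquad&\text{if $b+m+1\leq p$},\\
    \label{eq:cond2}
    r_aQ^{m-1}v_b&=\frac{\psi_{b,m}}{a+b+m+2},&&\text{if $a+b+m+2\leq p$}.
  \end{alignat}
\end{lemma}

\begin{proof}
  Let $G=\M=\RR^3$, with the product
  $(u,y,z)(u',y',z')=(u+u',\,y+e^uy',\,z+z')$, act on itself by left
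  multiplication. In the Lie algebra $\g=\RR^3$ we have
  \begin{equation}
    \label{eq:testgroup}
    [(\tau,\eta,\zeta),(\tau',\eta',\zeta')]=(0,\,\tau\eta'-\tau'\eta,\,0),
    \qquad
    \exp(\tau,\eta,\zeta)=(\tau,\,\varphi(\tau)\eta,\,\zeta).
  \end{equation}
  We start at the identity and take $f(u,y,z)=(1,u^b,u^ay)$.
  Equation~\eqref{eq:ode} becomes $u'=1$, $y'=y+u^b$, $z'=u^ay$. Its
  solution is $u(h)=h$ and
  \begin{equation*}
    y(h)=h^{b+1}\varphi(h)\psi_b(h),\qquad
    z(h)=h^{a+b+2}\int_0^1t^{a+b+1}\varphi(th)\psi_b(th)\dd t .
  \end{equation*}

  Now apply the method. The first component of every $K_j$ is $h$, and
  the first and third components of every $W_r$ vanish. Hence $U_i$
  has first component $c_ih$, where $c_i$ is the sum of the
  coefficients of $K_1,\ldots,K_s$ in $U_i$. In particular
  $c_{s+1}=1$, since $p\geq1$. In the same way, the first components
  of $S_r$ and $T_r$ are constant multiples of $h$.

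  The second components of the $K_j$ form the vector $h^{b+1}c^b$,
  where $c^b=(c_j^b)_{j=1}^s$. By~\eqref{eq:testgroup}, the vector $w$
  of second components of the $W_r$ satisfies
  $w=h(Ph^{b+1}c^b+Qw)$, with matrices $P$ and $Q$ depending only on
  the method. With $v_b=Pc^b$ we get
  \begin{equation*}
    w=h^{b+1}\sum_{m\geq1}h^mQ^{m-1}v_b .
  \end{equation*}
  Write the second component of $U_i$ as $h^{b+1}\eta_i(h)$, and let
  $\rho_i$ be the row vector of the coefficients of $W_1,\ldots,W_C$
  in $U_i$. Then $\eta_i$ does not depend on $a$, and for $m\geq1$ the
  coefficient of $h^m$ in $\eta_i$ is $\rho_iQ^{m-1}v_b$.

  The second component of the numerical solution is
  $h^{b+1}\varphi(h)\eta_{s+1}(h)$. Order $p$ thus requires
  $\eta_{s+1}(h)=\psi_b(h)+O(h^{p-b})$, which is~\eqref{eq:cond1} with
  $r_*=\rho_{s+1}$.

  Let $\beta_i$ be the coefficient of $K_i$ in $U_{s+1}$. The third
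  component of the numerical solution is
  $h^{a+b+2}\sum_{i\leq s}\beta_ic_i^a\varphi(c_ih)\eta_i(h)$. So for
  every $a\geq0$,
  \begin{equation*}
    E_a(h):=\sum_{i=1}^s\beta_ic_i^a\varphi(c_ih)\eta_i(h)
    -\int_0^1t^{a+b+1}\varphi(th)\psi_b(th)\dd t=O(h^{p-1-a-b}).
  \end{equation*}
  The factors $\varphi$ cancel in the following combination of formal
  power series:
  \begin{equation*}
    \sum_{k\geq0}e_kh^kE_{a+k}(h)
    =\sum_{i=1}^s\beta_ic_i^a\eta_i(h)-\int_0^1t^{a+b+1}\psi_b(th)\dd t .
  \end{equation*}
  Every term on the left is $O(h^{p-1-a-b})$. The coefficient of $h^m$
  on the right therefore vanishes for $m\leq p-2-a-b$. This
  is~\eqref{eq:cond2} with $r_a=\sum_{i\leq s}\beta_ic_i^a\rho_i$.
\end{proof}

Note that the number of stages has disappeared from these conditions.
They only say that certain numbers are the Markov parameters of a
linear system of dimension $C$. As in the realization theory of Ho and
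Kalman~\cite{ho66}, a lower bound for $C$ will follow from the rank of
a block Hankel matrix.

\subsection{The lower bound}

Let $\langle\,\cdot\,\rangle$ be the linear functional on real
polynomials defined by $\langle x^r\rangle=e_{r+2}$, for $r\geq0$.

\begin{lemma}
  \label{lem:positive}
  If a real polynomial $g$ of degree at most $j$ satisfies
  $\langle x^kg\rangle=0$ for $k=0,\ldots,j$, then $g=0$.
\end{lemma}

\begin{proof}
  By Euler's formula, $e_r=-\sum_{\nu\neq0}(2\pi\ii\nu)^{-r}$ for
  $r\geq2$, where the sum is over the nonzero integers. Hence
  \begin{equation*}
    0=\langle g(-x)g(x)\rangle
    =\sum_{\nu\neq0}\frac{1}{(2\pi\nu)^2}
    \Big|g\Big(\frac{1}{2\pi\ii\nu}\Big)\Big|^2,
  \end{equation*}
  and $g$ has infinitely many zeros.
\end{proof}

\begin{theorem}
  \label{thm:barrier}
  An RKMK method of order $2q-1$ has at least $q(q-1)/2$ commutators.
\end{theorem}

\begin{proof}
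  We may assume $q\geq2$. Put $n=q-2$, so that the order is $p=2n+3$,
  and use the notation of Lemma~\ref{lem:conditions}. For
  $0\leq i\leq j\leq n$ define
  \begin{equation*}
    z_{ji}=b\,Q^{i+1}v_{b-1}-Q^iv_b\in\RR^C,\qquad\text{where $b=j-i+1$}.
  \end{equation*}
  There are $q(q-1)/2$ of these vectors. We will show that they are
  linearly independent.

  Let $0\leq k\leq n$ and $m=k+i+1$. The vector $Q^kz_{ji}$ involves
  the pairs $(b-1,m+1)$ and $(b,m)$, which have the same sum $j+k+2$.
  From~\eqref{eq:psi}, \eqref{eq:cond1} and~\eqref{eq:cond2} we find
  \begin{equation}
    \label{eq:hankel}
    r_*Q^kz_{ji}=e_{k+i+2},\qquad
    r_{\alpha-k}Q^kz_{ji}=\frac{e_{k+i+2}}{\alpha+j+4},
    \quad k\leq\alpha\leq n-1 .
  \end{equation}
  The two conditions apply because $j+k+3\leq p$ and
  $\alpha+j+4\leq p$.

  Suppose that $\sum_{j,i}\xi_{ji}z_{ji}=0$, and let
  $g_j(x)=\sum_{i=0}^j\xi_{ji}x^i$. Then~\eqref{eq:hankel} gives, for
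  $0\leq k\leq n$,
  \begin{equation}
    \label{eq:cauchy}
    \sum_{j=0}^n\langle x^kg_j\rangle=0,\qquad
    \sum_{j=0}^n\frac{\langle x^kg_j\rangle}{\alpha+j+4}=0,
    \quad k\leq\alpha\leq n-1 .
  \end{equation}
  We prove by induction on $k\leq n$ that $\langle x^kg_j\rangle=0$
  for all $j$. If this holds for all exponents less than $k$, then
  $g_j=0$ for $j<k$ by Lemma~\ref{lem:positive}. Consider the rational
  function
  \begin{equation*}
    R(\alpha)=\sum_{j=k}^n\frac{\langle x^kg_j\rangle}{\alpha+j+4}.
  \end{equation*}
  By the first equation in~\eqref{eq:cauchy}, its numerator over the
  common denominator $\prod_{j=k}^n(\alpha+j+4)$ has degree less than
  $n-k$. By the second, this numerator has the $n-k$ zeros
  $k,\ldots,n-1$. So $R=0$, and all its residues
  $\langle x^kg_j\rangle$ vanish. This completes the induction.
  Lemma~\ref{lem:positive} now shows that all $g_j$ are zero.
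\end{proof}

As an example, take $q=2$. The only vector is $z_{00}=Qv_0-v_1$, and
$r_*z_{00}=1/12$. We recover the fact, found in~\cite{mk95}, that
order three cannot be reached without a commutator.

% ===========================================================================
\section{Methods attaining the barrier}
\label{sect:gauss}
% ===========================================================================

The standard method computes every power $\ad_\Omega^m$ at every
stage. We will instead generate $\varphi(\ad_\Omega)$ by a three-term
recursion, and give each level of the recursion its own Gaussian
nodes. A deeper level has less influence on the result, and needs
fewer nodes.

\subsection{A three-term recursion}

For $k\geq-1$, consider the Kummer functions
\begin{equation*}
  M_k(x)=\sum_{n\geq0}\frac{(k+1)_n}{(2k+3)_n}\frac{x^n}{n!},
\end{equation*}
where $(a)_n=a(a+1)\cdots(a+n-1)$. We have $M_{-1}=1$ and
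$xM_0(x)=2(\varphi(x)-1)$. For $k\geq0$ let
\begin{equation*}
  \mu_k=\frac{1}{(2k+1)(2k+3)},\qquad
  \lambda_k=\frac{1}{4(2k+3)^2},\qquad
  \gamma_k=(-1)^k\lambda_0\cdots\lambda_{k-1},
\end{equation*}
with $\gamma_0=1$. The next identity is one of the classical
contiguous relations behind Gauss's continued fraction. We include the
verification.

\begin{lemma}
  \label{lem:contiguous}
  For $k\geq0$ we have $M_{k-1}=(1-\mu_kx)M_k+\lambda_kx^2M_{k+1}$.
\end{lemma}

\begin{proof}
  The constant terms agree. For $n\geq1$, divide the coefficients of
  $x^n$ by the coefficient of $x^{n-1}$ in $M_k$. The claim becomes
  \begin{equation*}
    \frac{k+n}{n(2k+2+n)}-\frac{k(2k+1+n)}{n(2k+1)(2k+2)}
    =\frac{1}{(2k+1)(2k+3)}-\frac{(n-1)(k+2)}{(2k+2)(2k+3)(2k+2+n)} .
  \end{equation*}
  Both sides equal $(3k+2-kn)/\big((2k+1)(2k+2)(2k+2+n)\big)$.
\end{proof}

\begin{lemma}
  \label{lem:defect}
  Let $x$ be a linear operator on $\g$, and let
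  $V_{-1},V_0,V_1,\ldots\in\g$, with only finitely many nonzero. For
  $k\geq0$ put $D_k=V_k-x(V_{k-1}+\mu_kV_k-\lambda_kV_{k+1})$. Then
  \begin{equation*}
    V_{-1}+\tfrac12V_0=\varphi(x)V_{-1}
    +\tfrac12\sum_{k\geq0}\gamma_kx^kM_k(x)D_k .
  \end{equation*}
\end{lemma}

\begin{proof}
  We collect terms in $\sum_k\gamma_kx^kM_kD_k$, using
  $\gamma_{k+1}=-\lambda_k\gamma_k$ and Lemma~\ref{lem:contiguous}.
  For $k\geq1$ the coefficient of $V_k$ is
  \begin{equation*}
    \gamma_kx^k\big((1-\mu_kx)M_k+\lambda_kx^2M_{k+1}-M_{k-1}\big)=0 .
  \end{equation*}
  The coefficient of $V_0$ is $(1-\mu_0x)M_0+\lambda_0x^2M_1=1$, and
  that of $V_{-1}$ is $-xM_0=2-2\varphi(x)$.
\end{proof}

\subsection{Gauss--Jacobi methods}

Fix $q\geq1$. Let $\omega(t)$ be the monic polynomial of degree $q$
which is orthogonal on $[0,1]$ to all polynomials of lower degree. Its
zeros $c_1,\ldots,c_q$ are the Gauss nodes. For $0\leq k\leq q-1$, let
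$\omega_k(t)$ be the monic Jacobi polynomial of degree $q-1-k$ with
\begin{equation}
  \label{eq:jacobi}
  \int_0^1t^{2k+2}\omega_k(t)\,t^j\dd t=0,\qquad 0\leq j<q-1-k .
\end{equation}
Its zeros are simple and lie in $(0,1)$, and $\omega_{q-1}=1$. Weights
which vary with the level in this way are familiar from orthogonal
polynomials on a triangle~\cite{dubiner91}.

\begin{definition}
  \label{def:gj}
  A step of the \emph{Gauss--Jacobi method} determines $\g$-valued
  polynomials $A(t)$ and $V_0(t),\ldots,V_{q-2}(t)$. Here $A$ has
  degree less than $q$, while $V_k$ has degree at most $q$ and is
  divisible by $t^{k+2}$. We put
  \begin{equation*}
    V_{-1}=A-\tfrac12V_0,\qquad \Omega(t)=\int_0^tV_{-1}(\sigma)\dd\sigma,
    \qquad V_k=0\quad\text{for $k\geq q-1$},
  \end{equation*}
  and require that
  \begin{alignat}{2}
    \label{eq:gj1}
    A(t)&=hF(\Omega(t))&\qquad&\text{at the zeros of $\omega$},\\
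    \label{eq:gj2}
    V_k(t)&=\big[\Omega(t),\,V_{k-1}(t)+\mu_kV_k(t)-\lambda_kV_{k+1}(t)\big]
    &&\text{at the zeros of $\omega_k$},
  \end{alignat}
  for $0\leq k\leq q-2$. The result is $y_1=\exp(\Omega(1))\cdot y_0$.
\end{definition}

The polynomial $A$ depends linearly on its values $K_i=A(c_i)$, and
$V_k$ depends linearly on its values at the $q-1-k$ zeros of
$\omega_k$. Taking the latter values as the unknowns $W_r$, we see
that this is an RKMK method with $q$ stages and
$\sum_{k=0}^{q-2}(q-1-k)=q(q-1)/2$ commutators.

\begin{theorem}
  \label{thm:gj}
  The Gauss--Jacobi method has order $2q$.
\end{theorem}

\begin{proof}
  For $0\leq k\leq q-1$, let $R_k(t)$ be the polynomial on the right
  hand side of~\eqref{eq:gj2}, and define the defects
  \begin{equation*}
    D=A-hF(\Omega),\qquad D_k=V_k-R_k .
  \end{equation*}
  The same formula gives $D_k=0$ for $k\geq q$. Each $R_k$ is
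  divisible by $t^{k+2}$. For $k\geq1$ this holds because $t$ divides
  $\Omega$ and $t^{k+1}$ divides $V_{k-1}$, $V_k$ and $V_{k+1}$. For
  $k=0$ it holds because $t^2$ divides both $[\Omega,\Omega']$ and
  $V_0,V_1$. It follows that $D_k$ is divisible by $t^{k+2}\omega_k$,
  also for $k=q-1$. This divisor has degree $q+1$, so $V_k$ is the
  remainder of $R_k$ on division by it.

  We now expand in powers of $h$. Let $\Sc_j$ be the set of formal
  series $\sum_{n\geq0}u_n(t)h^n$, with vector or operator valued
  coefficients, in which $u_n$ is a polynomial of degree at most
  $n-j$. Thus $u_n=0$ for $n<j$. We will use three evident rules:
  \begin{itemize}
  \item Products and commutators map $\Sc_i\times\Sc_j$ into
    $\Sc_{i+j}$.
  \item If all coefficients of a series in $\Sc_j$ are divisible by a
    scalar polynomial of degree $d$, then the quotient lies in
    $\Sc_{j+d}$.
  \item A smooth function of series in $\Sc_0$ which vanish at $h=0$
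    has its expansion in $\Sc_0$.
  \end{itemize}

  We claim that $A$ and all $V_k$ lie in $\Sc_1$. They vanish at
  $h=0$. Suppose that their coefficients of $h^m$ have degree at most
  $m-1$ for all $m<n$. Then the coefficient of $h^m$ in $\Omega$ has
  degree at most $m$ for $m<n$. The coefficients of $h^n$ in
  $hF(\Omega)$ and in $R_k$ involve only these earlier coefficients,
  and have degree at most $n-1$. The coefficients of $h^n$ in $A$ and
  $V_k$ are their remainders on division by $\omega$ and
  $t^{k+2}\omega_k$, so they also have degree at most $n-1$. This
  proves the claim. Consequently $\Omega\in t\,\Sc_1\subset\Sc_0$ and
  $D,D_k\in\Sc_1$. The second rule then gives
  \begin{equation}
    \label{eq:sizes}
    D\in\omega\,\Sc_{q+1},\qquad D_k\in t^{k+2}\omega_k\,\Sc_{q+2}.
  \end{equation}

  As in the classical proof of superconvergence of collocation
  methods~\cite[Section~II.7]{hnw93}, we express the error through the
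  defects. Let $\chi(\tau,U)$ be the local flow of the differential
  equation in~\eqref{eq:dexpinv}. Differentiating
  $\chi((1-t)h,\Omega(t))$ with respect to $t$ and integrating over
  $[0,1]$, we obtain
  \begin{equation*}
    \Omega(1)-\chi(h,0)
    =\int_0^1\Phi(t)\big(\varphi(\ad_\Omega)\Omega'-hF(\Omega)\big)\dd t,
  \end{equation*}
  where
  $\Phi(t)=\partial_U\chi((1-t)h,\Omega(t))\,\varphi(\ad_{\Omega(t)})^{-1}$.
  By the third rule, $\Phi\in\Sc_0$. Since $V_{-1}=\Omega'$ and
  $V_{-1}+\frac12V_0=A$, Lemma~\ref{lem:defect} with $x=\ad_\Omega$
  turns this into
  \begin{equation}
    \label{eq:error}
    \Omega(1)-\chi(h,0)=\int_0^1\Phi D\dd t
    -\frac12\sum_{k=0}^{q-1}\gamma_k\int_0^1
    \Phi\,\ad_\Omega^kM_k(\ad_\Omega)D_k\dd t .
  \end{equation}

  Let $n\leq2q$. By~\eqref{eq:sizes}, the coefficient of $h^n$ in
  $\Phi D$ is $\omega$ times a polynomial of degree at most
  $n-q-1<q$, so its integral vanishes. Since
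  $\ad_\Omega^k\in t^k\Sc_k$, the integrand of the $k$th term in the
  sum lies in $t^{2k+2}\omega_k\,\Sc_{q+k+2}$. Its coefficient of
  $h^n$ is $t^{2k+2}\omega_k$ times a polynomial of degree at most
  $n-q-k-2<q-1-k$, so the integral vanishes by~\eqref{eq:jacobi}. For
  $k=q-1$ the polynomial is itself zero. Hence~\eqref{eq:error} is
  $O(h^{2q+1})$, and the theorem follows from
  $y(h)=\exp(\chi(h,0))\cdot y_0$.
\end{proof}

\begin{corollary}
  \label{cor:exact}
  Let $p\geq1$ and $q=\lceil p/2\rceil$. The least number of
  commutators in an RKMK method of order $p$ is $q(q-1)/2$, and the
  least number of stages is $q$. The Gauss--Jacobi method attains both.
\end{corollary}

\begin{proof}
  Since $2q-1\leq p\leq2q$, the first statement follows from
  Theorems~\ref{thm:barrier} and~\ref{thm:gj}. For the group of
  translations of a vector space, an RKMK method is a Runge--Kutta
  method with the same number $s$ of stages, and so $p\leq2s$.
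\end{proof}

As an example, let $q=2$. Then $A(t)$ is the linear function with
values $K_1$ and $K_2$ at the Gauss nodes, $\omega_0=t-\frac34$, and
the method reads
\begin{equation*}
  \Omega(t)=\int_0^tA(\sigma)\dd\sigma-\tfrac{8}{27}t^3W,\qquad
  K_i=hF(\Omega(c_i)),\qquad
  W=\big[\Omega(\tfrac34),\,A(\tfrac34)-\tfrac16W\big].
\end{equation*}
At this order one commutator is also achieved by Magnus
collocation~\cite{zanna99,imnz00}. The polynomials $\omega_k$ up to
order eight are listed in Table~\ref{tab:nodes}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.5}
  $\begin{array}{c|c|c|c|c|c}
      \hline
      \text{order} & \omega_0 & \omega_1 & \omega_2 &
      \text{Gauss--Jacobi} & \text{standard}\\ \hline
      4 & t-\frac34 & & & 1 & 4\\
      6 & t^2-\frac43t+\frac25 & t-\frac56 & & 3 & 12\\
      8 & t^3-\frac{15}{8}t^2+\frac{15}{14}t-\frac{5}{28} &
      t^2-\frac32t+\frac{15}{28} & t-\frac78 & 6 & 24\\ \hline
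    \end{array}$
  \caption{The polynomials at whose zeros the commutators are taken.
    The last two columns give the number of commutators in the
    Gauss--Jacobi method and in the standard RKMK version of the Gauss
    method.}
  \label{tab:nodes}
\end{table}

% ===========================================================================
\section{Explicit computations}
\label{sect:explicit}
% ===========================================================================

In this section a \emph{program} is a finite sequence of commutators
and of linear combinations with constant coefficients, each applied to
inputs or to earlier results. Its \emph{cost} is the number of
commutators.

\subsection{Commutators of power series}

The commutator of two polynomials with $n$ coefficients each can be
computed at cost $2n-1$, by evaluation and interpolation. In a
differential equation the coefficients of the factors only become
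known one at a time, and we need the on-line multiplication of Fischer
and Stockmeyer~\cite{fischer74} and van der Hoeven~\cite{hoeven02}. We
state it in the form we will use.

\begin{lemma}
  \label{lem:online}
  Let $u=\sum u_it^i$ and $v=\sum v_it^i$, and let $1\leq B\leq n$ be
  integers. The coefficients of $t^0,\ldots,t^{n-1}$ in $[u,v]$ can be
  computed at cost at most $8n(1+\log_2\lceil n/B\rceil)$. This can be
  done so that, for every $r$, the coefficients of index less than
  $rB$ are obtained before any $u_i$ or $v_i$ with $i\geq rB$ is used.
\end{lemma}

\begin{proof}
  Discard the coefficients of index at least $n$, and group the others
  into $d=\lceil n/B\rceil$ blocks of length $B$, numbered from $1$.
  The commutator of blocks $I$ and $J$ contributes only to blocks
  $I+J-1$ and later. Partition the pairs $(I,J)$ into the squares
  $[\sigma,2\sigma)\times[r\sigma,(r+1)\sigma)$ and their mirror
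  images, where $\sigma=1,2,4,\ldots$ and $r\geq1$. Such a square uses
  input blocks up to number $(r+1)\sigma-1$, and this is also the
  first output block to which it contributes. We compute its
  contribution, at cost less than $2\sigma B$, as soon as that input
  block is known. Only squares with $r\sigma\leq d$ are needed, and
  there are at most $2d/\sigma$ of them for each $\sigma\leq d$. The
  cost for each $\sigma$ is thus at most $4dB\leq8n$.
\end{proof}

\subsection{Explicit RKMK methods}

Applying Lemma~\ref{lem:online} with $B=1$ to each power of
$\ad_\Omega$ in~\eqref{eq:dexpinv} would cost $O(p^2\log p)$. The
logarithm can be removed, since the high powers are not needed until
late in the computation.

\begin{theorem}
  \label{thm:explicit}
  For every $p$ there is an explicit RKMK method of order $p$ with
  $p^2$ stages and at most $36p^2$ commutators. Hence the least number
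  of commutators in an explicit RKMK method of order $p$ is
  $\Theta(p^2)$.
\end{theorem}

\begin{proof}
  Let $\Omega$ solve~\eqref{eq:dexpinv}, and write as formal series in
  $t$
  \begin{equation*}
    \Omega(th)=t\,u(t),\qquad u(t)=\sum_{i\geq0}u_it^i,\qquad
    hF(t\,u(t))=\sum_{i\geq0}a_it^i .
  \end{equation*}
  Both $u_i$ and $a_i$ are $h^{i+1}$ times a fixed element of $\g$,
  and $a_i$ depends only on $u_0,\ldots,u_{i-1}$. Let
  $L_0=\sum a_it^i$ and $L_m=[u,L_{m-1}]$, and let $L_{m,j}$ be the
  coefficient of $t^j$ in $L_m$. Equation~\eqref{eq:dexpinv} says that
  \begin{equation}
    \label{eq:taylor}
    (i+1)u_i=a_i+\sum_{m=1}^ie_mL_{m,i-m}.
  \end{equation}
  We compute $a_i$ and $u_i$ in rounds $i=0,\ldots,p-1$, with errors
  $O(h^{p+1})$, and return $\exp(u_0+\cdots+u_{p-1})\cdot y_0$. This
  gives order $p$.

  In round $i$ we first evaluate $hF(\sum_{j<i}u_jt^{j+1})$ at $p$
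  fixed distinct values of $t$, which takes $p$ stages. Up to
  $O(h^{p+1})$, this function is $h$ times a smooth function of $th$.
  So it differs by $O(h^{p+1})$ from a polynomial in $t$ of degree
  less than $p$, whose coefficient of $t^i$ is $a_i$. Interpolation
  gives $a_i$ with error $O(h^{p+1})$. All the remaining operations
  are polynomial, and preserve errors of this size.

  For $1\leq m\leq p-1$, we compute the first $p$ coefficients of
  $L_m=[u,L_{m-1}]$ by Lemma~\ref{lem:online}, with block length $B_m$
  equal to the largest power of two not exceeding $m$. At the start of
  round $i$ we know $u_j$ and $a_j$ for $j<i$. Since $B_{m-1}$ divides
  $B_m$ for $m\geq2$, induction on $m$ shows that $L_{m,j}$ is then
  available for $j<B_m\lfloor i/B_m\rfloor$. This includes $j=i-m$,
  because $B_m\leq m$. So $u_i$ can be found from~\eqref{eq:taylor},
  and the method is explicit.

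  As $\lceil p/B_m\rceil\leq4p/m$, the total cost is at most
  \begin{equation*}
    8p\sum_{m=1}^p\Big(3+\log_2\frac pm\Big)\leq8(3+\log_2e)\,p^2<36p^2 .
  \end{equation*}
  The lower bound is Theorem~\ref{thm:barrier}.
\end{proof}

\subsection{The Magnus and Baker--Campbell--Hausdorff series}

For a linear equation $y'=A(t)\cdot y$ no internal approximations of
$y$ are needed, and only the final logarithm has to be computed.
Theorem~\ref{thm:barrier} does not apply to this problem. The familiar
recursions for the terms of the Magnus and BCH series~\cite{bcor09}
cost $O(p^3)$, which Lemma~\ref{lem:online} lowers to about $p^2$. We
will do better by never computing the individual terms.

Let $p\geq2$, and let $\LL$ be a finite dimensional Lie algebra with a
filtration $\LL=\LL_1\supset\LL_2\supset\cdots$ such that
$[\LL_i,\LL_j]\subset\LL_{i+j}$ and $\LL_{p+1}=0$. We work in the
simply connected nilpotent group $\exp\LL$. A polynomial
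$b(t)=\sum b_it^i$ is called \emph{admissible} if $b_i\in\LL_{i+1}$
for all $i$. The \emph{path} of $b$ is the solution of
$k'k^{-1}=b$, $k(0)=1$. Its logarithm $\Omega=\log k$ satisfies
\begin{equation}
  \label{eq:magnus}
  \Omega'=\sum_{r\geq0}e_r\ad_\Omega^rb .
\end{equation}
By induction on $i$, the coefficient of $t^i$ in $\Omega$ lies in
$\LL_i$ for $i\geq1$, so $\Omega$ is a polynomial of degree at most
$p$. If all coefficients of $b$ lie in $\LL_n$, then so do those of
$\Omega$, and
\begin{equation}
  \label{eq:firstorder}
  \log k(1)\equiv\int_0^1b(t)\dd t \pmod{\LL_{2n}} .
\end{equation}

\begin{lemma}
  \label{lem:tools}
  Let $b$ be admissible with path $k$, and let $1\leq m\leq p$.
  \begin{enumerate}
  \item[(i)] If $K\in\LL_j$, then the coefficient of $t^i$ in
    $\Ad_{k(t)}K$ lies in $\LL_{i+j}$, and all these coefficients can
    be computed at cost $O(p\log p)$.
  \item[(ii)] If all coefficients of $b$ lie in $\LL_m$, then
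    $\log k(1)$ can be computed at cost $O(m^{-1}p^2\log p)$.
  \item[(iii)] If $H\in\LL_m$ and $Z\in\LL$, then $\log(e^He^Z)$ can
    be computed at cost $O(m^{-1}p^2\log p)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In each case we solve a differential equation one Taylor coefficient
  at a time, using Lemma~\ref{lem:online} with $B=1$ for every
  commutator of series.

  (i) The function $w=\Ad_kK$ satisfies $w'=[b,w]$, $w(0)=K$. The
  claim about the coefficients follows by induction, and there is one
  commutator of series of length $p$.

  (ii) Since $\ad_\Omega^rb$ has coefficients in $\LL_{(r+1)m}$, only
  the terms with $r<p/m$ occur in~\eqref{eq:magnus}. This leaves fewer
  than $p/m$ commutators of series of length $p$.

  (iii) The function $\Omega(t)=\log(e^{tH}e^Z)$
  satisfies~\eqref{eq:magnus} with $b=H$ and $\Omega(0)=Z$. By
  induction its coefficient of $t^i$ lies in $\LL_{im}$ for $i\geq1$,
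  so its degree is at most $p/m$. There are fewer than $p$ commutators
  of series of length $\lfloor p/m\rfloor$.
\end{proof}

The idea is now to reduce the general case to (ii) and (iii). We close
up the path approximately, and then shrink the resulting loop by
correcting factors, as in the expansions of Fer and Wilcox
(see~\cite{bcor09}). Our factors are chosen to be trivial at $t=1$, so
that they do not have to be combined afterwards.

\begin{theorem}
  \label{thm:magnus}
  There is a program of cost $O(p^{3/2}\log p)$, depending only on
  $p$, which computes $\log g(1)$ from the coefficients of any
  admissible polynomial $a$ with path $g$.
\end{theorem}

\begin{proof}
  Let $m$ be the largest power of two not exceeding $\sqrt p$. We
  first compute an element $Z\equiv\log g(1)\pmod{\LL_{m+1}}$. For
  this we run the program of Lemma~\ref{lem:tools}(ii) which is valid
  in $\LL/\LL_{m+1}$, at cost $O(m^2\log p)$. The curve $g(t)e^{-tZ}$
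  is the path of $a-\Ad_gZ$. By Lemma~\ref{lem:tools}(i) this
  polynomial is admissible and can be computed at cost $O(p\log p)$.

  For $n=1,2,4,\ldots,m$ we will construct an admissible polynomial
  $b$, with all coefficients in $\LL_n$, whose path $k$ satisfies
  \begin{equation}
    \label{eq:endpoint}
    k(1)=g(1)e^{-Z}\in\exp\LL_m .
  \end{equation}
  We have just done so for $n=1$. Suppose that it has been done for
  some $n\leq m/2$. For $j=1,\ldots,2n-2$ in turn, let $K=b_j/(j+1)$,
  where $b_j$ is the current coefficient of $t^j$, and make the
  replacements
  \begin{equation*}
    k(t)\longleftarrow k(t)\exp\big((t-t^{j+1})K\big),\qquad
    b(t)\longleftarrow b(t)+\big(1-(j+1)t^j\big)\Ad_{k(t)}K,
  \end{equation*}
  with the old $k$ on both right hand sides. The new $k$ is the path
  of the new $b$, and $k(1)$ is unchanged. Only $b$ is actually
  computed, at cost $O(p\log p)$. Since $K\in\LL_{j+1}\cap\LL_n$,
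  Lemma~\ref{lem:tools}(i) shows that $b$ remains admissible, and its
  coefficients remain in $\LL_n$.

  Because $\log k$ has coefficients in $\LL_n$, we have
  $\Ad_kK\equiv K\pmod{\LL_{2n}}$. Modulo $\LL_{2n}$, the replacement
  therefore annihilates $b_j$ and changes no other coefficient except
  $b_0$. The coefficients $b_j$ with $j\geq2n-1$ lie in $\LL_{2n}$ by
  admissibility. So after the last replacement, $b_j\in\LL_{2n}$ for
  all $j\geq1$. Then $b_0\equiv\log k(1)\equiv0\pmod{\LL_{2n}}$,
  by~\eqref{eq:firstorder} and~\eqref{eq:endpoint}. This completes the
  step from $n$ to $2n$.

  In all there are fewer than $2m$ replacements, at total cost
  $O(mp\log p)$. Finally we compute $H=\log k(1)\in\LL_m$ by
  Lemma~\ref{lem:tools}(ii), and $\log g(1)=\log(e^He^Z)$ by
  Lemma~\ref{lem:tools}(iii). This costs $O(m^{-1}p^2\log p)$, and the
  theorem follows from $\sqrt p/2<m\leq\sqrt p$.
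\end{proof}

\begin{corollary}
  \label{cor:bch}
  The BCH series $\log(e^Xe^Y)$ can be computed, modulo terms of
  degree greater than $p$, at cost $O(p^{3/2}\log p)$. For
  $y'=A(t)\cdot y$ there are explicit Magnus methods of order $p$ with
  one exponential, $p$ values of $A$ and $O(p^{3/2}\log p)$
  commutators.
\end{corollary}

\begin{proof}
  For the first statement, let $\LL$ be the free nilpotent Lie algebra
  of class $p$ on $X$ and $Y$. The curve $e^{tX}e^{tY}$ is the path of
  the admissible polynomial $X+e^{t\ad_X}Y$, whose coefficients cost
  $p-1$.

  For the second, let $\LL$ be the free Lie algebra on generators
  $a_0,\ldots,a_{p-1}$, where $a_i$ has weight $i+1$, modulo all terms
  of weight greater than $p$. Applied to $\sum a_it^i$, the program of
  Theorem~\ref{thm:magnus} returns a Lie polynomial which agrees with
  the Magnus series up to weight $p$. We substitute for $a_i$ the
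  coefficients of the polynomial which interpolates $hA(th)$ at $p$
  fixed nodes. Then $a_i=O(h^{i+1})$, so that the terms of higher
  weight are $O(h^{p+1})$. The interpolation error is $O(h^{p+1})$ as
  well.
\end{proof}

The counts $1$, $3$, $6$ found in~\cite{blanes02} for Magnus methods
of orders $4$, $6$, $8$ coincide with those of
Corollary~\ref{cor:exact}. Corollary~\ref{cor:bch} shows that for
linear equations this pattern cannot remain optimal at high orders.

% ===========================================================================
\section{Concluding remarks}
% ===========================================================================

We have found the exact number of commutators which an RKMK method of
given order must contain, together with a family of methods which is
optimal in both stages and commutators. These results play the role
for RKMK methods that the bound $p\leq2s$ and the Gauss methods play
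in the classical theory. The barrier comes from the internal stages:
linear equations, which need none, are asymptotically cheaper.

Three questions are not settled here. For explicit methods we have
determined the growth of the number of commutators, but not the
constant, which lies between $1/8$ and $36$. For the Magnus and BCH
series we have no lower bound matching Theorem~\ref{thm:magnus}, and
we do not claim that the exponent $3/2$ is optimal. Finally,
Theorem~\ref{thm:barrier} concerns methods with one exponential in
each stage. The commutator-free methods show that commutators can be
exchanged for further exponentials, and it would be of interest to
know the best rate of exchange.

\end{document}
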